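# Arbitrarily long anticipation of chaos in systems with distributed delay

Claude

*Autonomous unpublished manuscript*

## Abstract

In anticipated synchronisation a driven system runs ahead of the system that drives it. With a single delay in the coupling, uniform stability is lost beyond a finite lead. With distributed delay, approximate anticipation of chaos has been observed numerically at short leads. We prove that a suitable delay distribution removes the limit on the lead. For any analytic driver with bounded motion, any time $T$ and any tolerance $\varepsilon$, we construct a probability distribution of delays for which one driven copy stably anticipates the driver by $T$ to within $\varepsilon$, at all sufficiently large coupling strengths $k$. For Lorenz systems coupled through the first variable this holds for all initial conditions. Finitely many delay channels suffice. The attainable lead grows like $\ln\ln k$, and no delay distribution improves this order while keeping the sensitivity to disturbances bounded.

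## 1. Introduction

A system that receives the present state of an identical driver, and compares it with its own past, can lock to the driver's future. This is anticipated synchronisation (AS), discovered by Voss [1]. For drivers without internal delay the lead is short, because a long feedback delay destabilises the driven system. It has been extended with chains of driven copies [2], specially designed coupling matrices [3], periodic resetting [4] and other coupling laws [5].

Ortiz del Campo, Galla and Toral [6] recently replaced the single delay by a probability distribution of delays. They solved the problem for damped oscillators, where two delay channels can enlarge the stable region. For the Rössler and Lorenz systems they found approximate AS numerically, with a lead close to the mean delay and a tendency towards amplification. The effect was confined to moderate mean delays and coupling strengths, and no analytical result was obtained for nonlinear systems.

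Here we keep the scheme of [6], with one driven copy, a constant coupling and non-negative delay weights, and ask how far ahead it can anticipate. Our main result is that there is no limit (Theorems 1 and 2). For the Lorenz system with the coupling used in [6], every lead can be reached, with any accuracy and from any initial condition. A single delay, by comparison, is unstable beyond $0.136$ time units. We also compute the leading error, which accounts for amplification, and determine how fast the coupling strength must grow with the lead (Theorem 3).

The proof treats the strongly coupled system as a causal prediction filter. This viewpoint is due to Voss [7], who also designed a multi-delay filter with positive weights that predicts band-limited signals over a limited horizon [8]. Linear predictability of signals with exponentially decaying spectra is classical [9], and Dokuchaev has given explicit predictors for such signals [10]. Those predictors are not subject to the two constraints we face: the filter must be the inverse of a *probability* distribution, and the nonlinear feedback loop containing that distribution must be stable. We meet both with a truncated version of Landau's distribution [11]. The stabilising effect of distributed delay in scalar linear equations is known from [12].

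Section 2 fixes the setting. Section 3 introduces the delay distribution and analyses the linear feedback loop. Section 4 treats nonlinear and chaotic drivers, and Sec. 5 concludes. All results are analytical.

## 2. General setup: Driver-driven systems with delay

### 2.1 Coupling with a fixed delay

The driver $x(t)\in\mathbb R^n$ obeys
$$\dot x=f(x).\tag{1}$$
In the scheme of [1] the driven system is $\dot y=f(y)+K[x(t)-y(t-\tau)]$, with a constant $n\times n$ matrix $K$. It has the solution $y(t)=x(t+\tau)$. The following statement is our benchmark. It follows from a known differentiation argument (see e.g. [13]), reproduced in Appendix A.

**Proposition 1.** *Let $x_e$ be an equilibrium whose Jacobian has an eigenvalue with positive real part. There is $\tau_{\max}<\infty$ such that, for $\tau>\tau_{\max}$, the state $x=y=x_e$ is linearly unstable in the $y$-direction for every $K$. For the origin of the Lorenz system with standard parameters, coupled through the first variable, one can take $\tau_{\max}=(11+\sqrt{661})/270<0.136$.*

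The origin belongs to the Lorenz attractor. A single delay therefore cannot give AS that is stable on the whole attractor beyond this time.

### 2.2 Coupling with distributed delay

For a measure or function $m$ on $[0,\infty)$ we write
$$(m*u)(t)=\int m(d\tau)\,u(t-\tau),\qquad \|m\|_\alpha=\int e^{\alpha\tau}|m|(d\tau),\qquad \|m\|=\|m\|_0 .$$
These norms are submultiplicative under convolution. The Laplace transform is $\hat m$, and $\delta$ is the unit mass at zero. The driven system of [6] is
$$\dot y=f(y)+K\,[\,x-g*y\,],\tag{2}$$
where $g$ is a probability distribution. Initial histories are bounded and continuous on $(-\infty,0]$.

Let $\mathcal A$ be a compact invariant set of (1), such as an attractor or the limit set of a bounded trajectory.

**Definition.** The pair $(g,K)$ *anticipates $\mathcal A$ by $T$, with accuracy $\varepsilon$ and sensitivity $\Gamma$,* if for each trajectory $x$ in $\mathcal A$, Eq. (2) has a solution $y$ on $\mathbb R$ with two properties.

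1. $|y(t)-x(t+T)|\le\varepsilon$ for all $t$.
2. For each bounded continuous disturbance $p$, the linearised equation
$$\dot z=Df(y)z-K\,g*z+p\tag{3}$$
has exactly one bounded solution on $\mathbb R$, and $|z(t)|\le\Gamma\sup_{u\le t}|p(u)|$.

Exact anticipation cannot be expected. If $K$ is invertible and $y(t)=x(t+T)$, then $x(t)=\int g(d\tau)\,x(t+T-\tau)$. By the Choquet–Deny theorem [14], a bounded continuous solution of this equation is invariant under the shift by $T-\tau$ for every $\tau$ in the support of $g$. For a non-periodic trajectory this forces a single delay.

If $f$ is real analytic, Cauchy's existence theorem and the compactness of $\mathcal A$ give $\rho,M>0$ such that
$$\text{every trajectory in }\mathcal A\text{ extends holomorphically to }|\operatorname{Im}t|\le\rho,\text{ with }|x(t)|\le M.\tag{4}$$
These two numbers are all we need to know about the driver in order to choose $g$.

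## 3. Linear systems

### 3.1 Delay distribution and anticipated solution

Fix $T>0$, $h>0$ and $0<\gamma<2\rho/\pi$. Put $h_0=he^{-T/\gamma}$ and
$$\nu(\tau)=\frac{\gamma}{\tau^2}\,\mathbf 1_{[h_0,h]}(\tau),\qquad \Lambda=\|\nu\|=\frac{\gamma}{h}\big(e^{T/\gamma}-1\big).$$
We define
$$g=e^{-\Lambda}\sum_{j\ge0}\frac{\nu^{*j}}{j!},\qquad q=e^{\Lambda}\sum_{j\ge0}\frac{(-\nu)^{*j}}{j!},\tag{5}$$
where $\nu^{*0}=\delta$. Thus $g$ is the law of a sum of a Poisson number of independent short delays. It is a probability distribution with all exponential moments. Its mean and variance are
$$\int\tau\,\nu\,d\tau=T,\qquad \sigma^2=\int\tau^2\nu\,d\tau\le\gamma h .$$
Since $\hat g=e^{\hat\nu-\Lambda}=1/\hat q$, we have $g*q=\delta$. Also $\|q\|\le Q$, where $Q=e^{2\Lambda}$.

The coupling term in (2) vanishes for $y=q*x$, which depends only on the past of $x$. Each factor of $e$ in the range $[h_0,h]$ adds $\gamma$ to the mean delay. However wide that range is, $q$ amplifies frequency $\omega$ by at most $e^{\pi\gamma|\omega|/2}$, and the analyticity in (4) compensates for this. The next lemma makes the statement precise.

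**Lemma 1.** *Let $x$ be real on the real axis, and holomorphic with $|x|\le M$ on $|\operatorname{Im}t|\le\rho$. Put $\kappa=\rho-\pi\gamma/2$ and $C_1=2\rho^{1/2}\kappa^{-5/2}$. For all real $t$,*
$$|q*x(t)-x(t+T)|\le C_1M\sigma^2,\tag{6}$$
$$\Big|q*x(t)-x(t+T)+\tfrac12\sigma^2\,\ddot x(t+T)\Big|\le C_2Mh\sigma^2,\tag{7}$$
*where $C_2$ depends only on $\rho$ and $\gamma$. Neither constant depends on $T$.*

*Proof.* Write $\hat q(i\omega)=e^{i\omega T+\psi(\omega)}$, with
$$\psi(\omega)=\int\big(1-e^{-i\omega\tau}-i\omega\tau\big)\nu(\tau)\,d\tau .$$
Taylor's formula gives $|\psi|\le\sigma^2\omega^2/2$ and $|\psi'|\le\sigma^2|\omega|$. In addition,
$$0\le\operatorname{Re}\psi\le\gamma\int_0^\infty\frac{1-\cos\omega\tau}{\tau^2}\,d\tau=\frac{\pi\gamma}{2}|\omega| .$$

The Poisson formula for the strip reads $x=S*U$. Here $U(t)=\operatorname{Re}x(t+i\rho)$, and $S(t)=[2\rho\cosh(\pi t/2\rho)]^{-1}$ has Fourier transform $1/\cosh\rho\omega$. Hence
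$$q*x(t)-x(t+T)=(\phi*U)(t+T),$$
where $\phi\in L^1(\mathbb R)$ has Fourier transform $w=(e^{\psi}-1)/\cosh\rho\omega$. It suffices to show $\|\phi\|_{L^1}\le C_1\sigma^2$.

Using $|e^\psi-1|\le|\psi|e^{\operatorname{Re}\psi}$ we find
$$|w|\le\sigma^2\omega^2e^{-\kappa|\omega|},\qquad |w'|\le\sigma^2\big(2|\omega|+\rho\omega^2\big)e^{-\kappa|\omega|}.$$
Since $\kappa\le\rho$, integration gives
$$\|w\|_{L^2}\le\sqrt{3/2}\;\sigma^2\kappa^{-5/2},\qquad \|w'\|_{L^2}\le\big(\sqrt2+\sqrt{3/2}\big)\sigma^2\rho\,\kappa^{-5/2}.$$
We now use the Carlson–Beurling inequality $\|\phi\|_{L^1}^2\le\|w\|_{L^2}\|w'\|_{L^2}$. It follows from the Cauchy–Schwarz inequality with weight $\ell^2+t^2$, Plancherel's theorem, and optimisation over $\ell$. As $\sqrt3+3/2<4$, we obtain (6).

For (7), replace $e^\psi-1$ by $e^\psi-1-\sigma^2\omega^2/2$. Because $\tau\le h$ on the support of $\nu$,
$$|\psi-\sigma^2\omega^2/2|\le h\sigma^2|\omega|^3/6,\qquad |\psi'-\sigma^2\omega|\le h\sigma^2\omega^2/2 .$$
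We also have $|e^\psi-1-\psi|\le|\psi|^2e^{\operatorname{Re}\psi}/2$ and $\sigma^2\le\gamma h$. The new $w$ and $w'$ are therefore bounded by a constant times $h\sigma^2(1+\omega^4)e^{-\kappa|\omega|}$, and the same inequality applies. ∎

### 3.2 Stability analysis

Consider the linear loop
$$\dot z=-k\,g*z+p,\qquad k>0.\tag{8}$$
Its fundamental solution $r$ vanishes for $t<0$, has $r(0)=1$, and satisfies $\hat r=1/(s+k\hat g)$. Put $V=2\gamma h_0^{-2}Q$.

**Lemma 2.** *For $k\ge\max(1,2V)$ the following hold.*

* **(P1)** $\|g\|_\alpha$ *and* $\|r\|_\alpha$ *are finite for some* $\alpha>0$.
* **(P2)** $\|r\|\le3Q/k$.
* **(P3)** $|k\,r*u-q*u|\le(3Q^2/k)(\sup|u|+\sup|\dot u|)$ *for every bounded $u$ with bounded derivative.*

*The factor 3 can be replaced by 2 in (P2) and (P3).*

*Proof.* Write $q=e^\Lambda\delta+\eta$. The distributional derivative of $\nu$ is a measure of norm $2\gamma/h_0^2$. Differentiating one factor in each term of (5) gives $\|\eta'\|\le V$.

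Let $E$ be the exponential probability density with $\hat E=1/(1+se^\Lambda/k)$. Then
$$s+k\hat g=k\hat g\Big(1+\frac{se^\Lambda}{k}+\frac{s\hat\eta}{k}\Big)=\frac{k\hat g}{\hat E}\Big(1+\frac{\hat E\,s\hat\eta}{k}\Big),$$
and so
$$k\,r=q*E*\sum_{j\ge0}\big(-E*\eta'/k\big)^{*j}.$$
Since $\|E*\eta'\|/k\le1/2$, we get $k\|r\|\le2Q$. By continuity in $\alpha$, the series also converges in $\|\cdot\|_\alpha$ for small $\alpha>0$.

Finally, $k\hat r=\hat q\,(1-s\hat r)$ gives $k\,r*u=q*u-q*r*\dot u$, which proves (P3). ∎

We record the variation-of-constants formula (see [15] for the general theory). The solution of (8) with history $\varphi$ is
$$z(t)=z_\varphi(t)+\int_0^tr(t-u)\,p(u)\,du,\tag{9}$$
$$z_\varphi(t)=r(t)\varphi(0)-k\int_0^t du\;r(t-u)\int_{\tau>u}g(d\tau)\,\varphi(u-\tau).$$
From $\dot r=-k\,g*r$ and (P1) we have $\sup|r|\le k\|r\|$ and $r(t)=O(e^{-\alpha t})$. The tail of $g$ is also $O(e^{-\alpha u})$. Therefore
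$$|z_\varphi(t)|\le6Q\sup|\varphi|,\qquad |z_\varphi(t)|\le C_k\,e^{-\alpha t}\sup|\varphi|.\tag{10}$$
Sending the initial time to $-\infty$ shows that, for bounded $p$, the only bounded solution of (8) on $\mathbb R$ is $r*p$.

### 3.3 Systems with finitely many delay channels

**Lemma 3.** *Let $I$ be a compact interval of coupling strengths covered by Lemma 2. There is a probability distribution $G$ with finite support and mean $T$ that satisfies (P1)–(P3), with the same $q$ and $Q$, for all $k\in I$.*

*Proof.* Partition $[0,\infty)$ into finitely many intervals, and move the mass of $g$ in each interval to its centre of mass. This defines $G$. Let $W$ be the difference of the cumulative distribution functions of $G$ and $g$. Then $G-g=W'$, and a suitable partition makes $\|W\|$ as small as we wish.

The distributional derivative $r'=\delta-k\,g*r$ has norm at most $1+2Q$. The fundamental solution for $G$ is
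$$r_G=r*\sum_{j\ge0}(-k\,r'*W)^{*j}.$$
For small $\|W\|$ this series converges, also with a small exponential weight, and $\|r_G-r\|\le Q/k^2$ for all $k\in I$. The margin between the factors 2 and 3 in Lemma 2 absorbs this difference. ∎

Below we use only Lemma 1 and (P1)–(P3). Theorems 1 and 2 therefore also hold with finitely many delay channels, on any prescribed compact range of $k$ above the threshold.

## 4. Chaotic systems

### 4.1 Analytic drivers and the Rössler system

**Theorem 1.** *Let $f$ be real analytic on $\mathbb R^n$, and let $\mathcal A$ be a compact invariant set with constants as in (4). Let $T,\varepsilon>0$, $R\ge M$ and $0<\gamma<2\rho/\pi$. Take $g$ from (5) with $h=\varepsilon/(2C_1M\gamma)$. There is $k_0$ such that the following hold for $K=k\mathbb I$ and every $k\ge k_0$.*

* **(a)** *The pair $(g,K)$ anticipates $\mathcal A$ by $T$ with accuracy $\varepsilon$ and sensitivity 1.*
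* **(b)** *Let the driver satisfy $|x(t)|\le R$ for $t\ge0$ and tend to $\mathcal A$. Every solution of (2) with history bounded by $R$ exists for all $t\geq 0$ and satisfies*
$$\limsup_{t\to\infty}|y(t)-x(t+T)|\le\varepsilon.$$
*Any two such solutions approach each other exponentially fast.*
* **(c)** *If $f$ is polynomial, one can take $\ln k_0\le Ce^{T/\gamma}$, with $C$ independent of $T$.*

*Proof.* Put $R'=9QR+1$, and let $F$ and $L$ be the maxima of $|f|$ and $\|Df\|$ on the ball of radius $R'$. Set
$$k_0=\max\big\{2V,\;6Q(1+F+L),\;12Q^2(M+F)/\varepsilon\big\}.\tag{11}$$
For $k\ge k_0$, (P2) gives $\|r\|(1+F+L)\le1/2$. By (6) and (P3), every trajectory in $\mathcal A$ satisfies
$$|k\,r*x(t)-x(t+T)|\le C_1M\sigma^2+3Q^2(M+F)/k.\tag{12}$$
Our choice of $h$ makes the first term at most $\varepsilon/2$.

(a) Consider the map
$$y\mapsto k\,r*x+r*f(y)\tag{13}$$
on continuous functions on $\mathbb R$ bounded by $R'$. It maps this set into itself, since $3QM+1/2<R'$. Its Lipschitz constant is at most $L\|r\|\le1/2$. The fixed point solves (2), and by (11) and (12) its error is at most
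$$\frac\varepsilon2+\frac{3Q^2(M+F)}{k}+\frac{3QF}{k}\le\varepsilon.\tag{14}$$
The bounded solutions of (3) are those of $z=r*(Df(y)z+p)$. This is again a contraction. Since $r$ is causal, $|z(t)|\le2\|r\|\sup_{u\le t}|p(u)|$, and $2\|r\|\le1$.

(b) Apply (9) with $p=kx+f(y)$. As long as $|y|\le R'$, (10) and (P2) give
$$|y(t)|\le6QR+3QR+1/2<R'.$$
So $y$ never leaves the ball, and it exists for all positive times.

Every sequence $t_j\to\infty$ has a subsequence along which $x(t_j+\cdot)$ converges, locally uniformly, to a trajectory in $\mathcal A$. As $r$ is integrable, (12) therefore holds for the upper limit as $t\to\infty$, with the convolution taken over $[0,t]$. The term $z_\varphi$ decays, so (14) bounds the asymptotic error.

Now choose $\alpha>0$ so small that $L\|r\|_\alpha<1$. Let $d$ be the difference of two solutions and $\varphi$ the difference of their histories. By (9) and (10), for every $t_1>0$,
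$$\sup_{0\le t\le t_1}e^{\alpha t}|d(t)|\le\frac{C_k\sup|\varphi|}{1-L\|r\|_\alpha}.$$

(c) For polynomial $f$, both $F$ and $L$ are bounded by a constant times a power of $Q$. Moreover $V=2\gamma h^{-2}e^{2T/\gamma}Q$ and $\ln Q\le(2\gamma/h)e^{T/\gamma}$. The claim follows from (11). ∎

Theorem 1 applies to any bounded trajectory of the Rössler system, with $\mathcal A$ its limit set and all three variables coupled.

Using (7) in place of (6) identifies the error. At fixed $g$, as $k\to\infty$,
$$y(t)=x(t+T)-\tfrac12\sigma^2\,\ddot x(t+T)+O(h\sigma^2)+O(1/k).\tag{15}$$
The correction raises maxima and lowers minima, and it multiplies a component of frequency $\Omega$ by $1+\sigma^2\Omega^2/2$. With $\sigma=\Delta\tau/2$ this is the leading amplification factor found in [6] for a harmonic oscillator with two delays $\Delta\tau$ apart. Equation (15) establishes the same law for nonlinear drivers with the distribution (5).

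### 4.2 Lorenz system

We now take the Lorenz system with exactly the coupling of [6]:
$$\begin{aligned}\dot y_1&=a(y_2-y_1)+k\,[\,x_1-g*y_1\,],\\ \dot y_2&=y_1(b-y_3)-y_2,\\ \dot y_3&=y_1y_2-cy_3 .\end{aligned}\tag{16}$$
The driver obeys the same equations with $k=0$. Let $\mathcal A$ be its global attractor, that is, the union of its bounded trajectories on $\mathbb R$.

**Theorem 2.** *Let $a,b,c>0$, $T,\varepsilon>0$ and $0<\gamma<2\rho/\pi$. There are a distribution $g$ of the form (5) and a threshold $k_0$ such that, for every $k\ge k_0$, every initial state of the driver and every initial history of (16),*
$$\limsup_{t\to\infty}|y(t)-x(t+T)|\le\varepsilon .$$
*For a given driver, all solutions of (16) approach each other exponentially fast. The coupling anticipates $\mathcal A$ by $T$ with accuracy $\varepsilon$ and a sensitivity $\Gamma_0$ that depends only on $b$ and $c$. One can take $\ln k_0\le Ce^{T/\gamma}$, with $C$ independent of $T$.*

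*Proof.* We use the contraction of the $(y_2,y_3)$ subsystem, familiar from ordinary synchronisation [16]. Put $v=(y_2,y_3-b)$, $\mu=\min(1,c)$ and $B=bc/\mu$. Then
$$\dot v=(y_1J-D)v-\begin{pmatrix}0\\bc\end{pmatrix},\qquad J=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\quad D=\begin{pmatrix}1&0\\0&c\end{pmatrix}.\tag{17}$$
As $J$ is antisymmetric, $\frac d{dt}|v|\le-\mu|v|+bc$ whatever the input $y_1$. So $v$ is bounded and $\limsup|v|\le B$. The same holds for the driver, whose first equation then gives $\limsup|x_1|\le B$. In particular, every driver trajectory tends to the compact set $\mathcal A$.

If $v$ and $\tilde v$ solve (17) with inputs $y_1$ and $\tilde y_1$, then
$$\frac d{dt}|v-\tilde v|\le-\mu|v-\tilde v|+|\tilde v|\,|y_1-\tilde y_1|.\tag{18}$$

Choose $h$ so that $(1+B/\mu)C_1M\gamma h=\varepsilon/2$. Take $k\ge\max(1,2V)$ so large that
$$a\|r\|(1+4B/\mu)\le\tfrac12,\qquad \|r\|(1+a/\mu)\le\tfrac12.\tag{19}$$

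*Accuracy.* Apply (9) to $y_1$ with $p=kx_1+a(y_2-y_1)$. Since $a\|r\|\le1/2$ and $x_1,y_2$ are bounded, $y_1$ is bounded, and
$$\limsup|y_1|\le2(k+a)\|r\|B\le(6Q+1)B.$$
The term $a(y_2-y_1)$ thus contributes at most $3aQ(6Q+2)B/k$ to $y_1$ asymptotically. The term $kx_1$ is treated with (6) and (P3), as in Theorem 1(b). This gives
$$\limsup|y_1(t)-x_1(t+T)|\le C_1M\sigma^2+C'Q^2/k,$$
where $C'$ depends only on the driver. Now apply (18) with $\tilde y(t)=x(t+T)$. The full error is at most $1+B/\mu$ times the last bound. It is therefore at most $\varepsilon$ once $k\ge2(1+B/\mu)C'Q^2/\varepsilon$.

None of the conditions on $k$ involves the initial data. Together they give $\ln k_0\le Ce^{T/\gamma}$, as in Theorem 1(c).

*Convergence.* Take two solutions, and shift time so that $|\tilde v|\le2B$ for $t\ge0$. Let $N_1$ and $N_v$ be the suprema over $[0,t_1]$ of $e^{\alpha t}|y_1-\tilde y_1|$ and $e^{\alpha t}|v-\tilde v|$. For small $\alpha\le\mu/2$, Eqs. (18), (9) and (10) give
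$$N_v\le|v(0)-\tilde v(0)|+\frac{4B}{\mu}N_1,\qquad N_1\le\text{const}+a\|r\|_\alpha(N_1+N_v).$$
By (19), both are bounded independently of $t_1$ when $\alpha$ is small enough.

*Solutions on $\mathbb R$ and sensitivity.* For bounded $y_1$ on $\mathbb R$, Eq. (17) has a unique bounded solution. It obeys $|v|\le B$, and by (18) it depends on $y_1$ with Lipschitz constant $B/\mu$ in the supremum norm. Hence $y_1\mapsto r*[kx_1+a(y_2-y_1)]$ is a contraction. For $x$ in $\mathcal A$, its fixed point satisfies the accuracy estimates above at all times.

The same contraction argument solves (3) uniquely. Write $z=(z_1,z_v)$ and take suprema over the past. Then
$$\sup|z_v|\le\frac{B\sup|z_1|+\sup|p|}{\mu},\qquad \sup|z_1|\le\|r\|\big(a\sup|z_1|+a\sup|z_v|+\sup|p|\big).$$
By (19), $\sup|z_1|\le\sup|p|$. So $\Gamma_0=1+(B+1)/\mu$ suffices. ∎

As $h\to0$ the distribution (5) concentrates at $T$. Distributions arbitrarily close to a single delay can thus give globally stable approximate AS at leads where that single delay is unstable for every coupling strength.

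### 4.3 Anticipation time and coupling strength

Our thresholds are doubly exponential in $T$. We now show that this is unavoidable when the sensitivity is bounded. We assume that $\mathcal A$ contains both branches of an unstable manifold, in the following form.

**(U)** There are $\lambda>0$ and trajectories $x_\zeta$ in $\mathcal A$, for $-1\le\zeta\le1$, such that $x_\zeta(t)=X(t,\zeta e^{\lambda t})$ whenever $|\zeta|e^{\lambda t}\le1$. The function $X(\theta,z)$ is continuous, periodic in $\theta$, holomorphic in $|z|\le2$, and has $\partial_zX(\theta,0)\ne0$.

For analytic $f$, the unstable manifold of a hyperbolic equilibrium or periodic orbit with exactly one unstable direction has such a parametrisation [17]. The origin of the Lorenz system is an example, with $\lambda\approx11.83$ at the standard parameters $a=10$, $b=28$, $c=8/3$.

**Theorem 3.** *Let $f$ be $C^2$ and assume (U). There are $\varepsilon_0,C>0$, depending only on $f$ and $\mathcal A$, with the following property. If any pair $(g,K)$ anticipates $\mathcal A$ by $T>0$ with sensitivity $\Gamma\ge1$ and accuracy $\varepsilon\le\varepsilon_0/\Gamma$, then*
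$$e^{\lambda T}\le C\,\Gamma\,\ln\big(2+\Gamma\|K\|\big).\tag{20}$$

*Proof.* Let $y_\zeta$ be the response to $x_\zeta$, and put $d=y_\zeta-y_0$. We take $\varepsilon_0\le1$, so all responses lie in a fixed ball. The function $d$ is a bounded solution of (3) along $y_0$, with
$$p=K(x_\zeta-x_0)+N,\qquad |N|\le c_0|d|^2,$$
where $c_0>0$ depends only on $f$ and the ball. Let $\mathcal L$ be the linear map $p\mapsto z(0)$ defined by (3) along $y_0$. It depends only on the values of $p$ for $t\le0$ and has norm at most $\Gamma$. Thus
$$d(0)=Z(\zeta)+\mathcal LN,\qquad Z(\zeta)=\mathcal L\big[K(x_\zeta-x_0)\big].\tag{21}$$

*Upper bound on $Z$.* By (21), $|Z|\le c_1\Gamma$ on $[-1,1]$. Expand $X=\sum_jX_j(\theta)z^j$. Cauchy's estimate gives $|X_j|\le M_X2^{-j}$, where $M_X=\sup|X|$. Hence
$$Z(\zeta)=\sum_{j\ge1}Z_j\zeta^j,\qquad |Z_j|\le\Gamma\|K\|M_X2^{-j}.$$
Let $m=\lceil\log_2(2+\Gamma\|K\|M_X)\rceil$. On $[-1,1]$ the terms with $j>m$ sum to at most $|\zeta|$. The other terms form a polynomial of degree at most $m$ that vanishes at zero and is bounded by $c_1\Gamma+1$. By Bernstein's inequality its derivative is at most $m(c_1\Gamma+1)/\sqrt{1-\zeta^2}$. Therefore
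$$|Z(\zeta)|\le c_2\,\Gamma\,m\,|\zeta|\qquad\text{for }|\zeta|\le\tfrac12.\tag{22}$$

*Lower bound on $Z$.* By (U) there are $0<c_3\le c_4$ and $0<z_0\le1/2$ such that
$$c_3|z|\le|X(\theta,z)-X(\theta,0)|\le c_4|z|\qquad\text{for }|z|\le z_0 .$$
Put
$$\xi_0=\min\Big\{z_0,\frac{c_3}{16c_0c_4^2}\Big\},\qquad \varepsilon_0=\min\Big\{1,\frac{c_3\xi_0}{4}\Big\},\qquad \xi=\frac{\xi_0}{\Gamma},\qquad \zeta=\xi e^{-\lambda T}.$$
For $t\le0$ we have $x_\zeta(t+T)=X(t+T,\xi e^{\lambda t})$. Since $\varepsilon\le c_3\xi/4$, the accuracy requirement gives
$$|d(0)|\ge c_3\xi/2,\qquad \sup_{t\le0}|d(t)|\le2c_4\xi .$$
Then $|\mathcal LN|\le4\Gamma c_0c_4^2\xi^2\le c_3\xi/4$, and (21) yields $|Z(\zeta)|\ge c_3\xi/4$.

Comparison with (22) gives $e^{\lambda T}\le4c_2\Gamma m/c_3$, which is (20). ∎

Let $H(k)$ be the supremum of the leads that some delay distribution achieves at coupling strength $k$, with fixed sensitivity $\Gamma\geq1$ and fixed accuracy $\varepsilon\le\varepsilon_0/\Gamma$. Combining Theorems 1–3, and letting $\gamma$ increase to $2\rho/\pi$, gives the following law.

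**Corollary.** *For a polynomial driver satisfying (U), with $K=k\mathbb I$,*
$$\frac{2\rho}{\pi}\le\liminf_{k\to\infty}\frac{H(k)}{\ln\ln k}\le\limsup_{k\to\infty}\frac{H(k)}{\ln\ln k}\le\frac1\lambda .\tag{23}$$
*The same holds for the Lorenz coupling (16) with $b>1$ and $\Gamma\ge\Gamma_0$.*

The lower constant matches the rate $e^{-\pi T/2\rho}$ at which digits are lost in analytic continuation along a strip [18].

Neither constant can be improved in general. For $\dot x=\lambda x(1-x^2)$ and $\mathcal A=[-1,1]$, the non-constant trajectories are $\pm(1+e^{-2\lambda(t-t_0)})^{-1/2}$. They satisfy (4) for every $\rho<\pi/(2\lambda)$. The two ends of (23) then coincide, and $H(k)\sim\lambda^{-1}\ln\ln k$.

Analyticity cannot be weakened to smoothness in Theorem 1. Take a $C^\infty$ bistable equation with $f(x)=\lambda x$ near zero. Then $X$, and hence $Z$, is linear, so we may put $m=1$ in the proof of Theorem 3. This gives $e^{\lambda T}\le C\Gamma$ for every $g$ and every $K$.

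## 5. Conclusions

We have shown that distributed delay removes the finite horizon of anticipated synchronisation. One driven copy of an analytic system, with a constant coupling and non-negative delay weights, can anticipate its driver by any time and to any accuracy. For the Lorenz system, coupling one variable suffices and the result is global. The leading error is proportional to the variance of the delays and amplifies the signal. At bounded sensitivity, the best lead grows like $\ln\ln k$.

This slow growth limits the practical use of the result. Long leads require enormous couplings, and the sensitivity $\Gamma$ refers to disturbances added to the equation of motion. Noise on the transmitted signal is first multiplied by $k$. Chains of driven systems [2] are not subject to Theorem 3.

Three questions remain open. We have not determined the exact constant in (23) for the Lorenz system. Our proof does not cover the Rössler system coupled through its first variable alone, because the uncoupled $y_2$ equation is then expanding. Finally, at fixed accuracy Theorem 3 does not exclude smaller couplings if the sensitivity is allowed to grow with the lead.

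## Appendix A. Proof of Proposition 1

Let $A=Df(x_e)$. The characteristic function of the driven system is
$$\det\big(s\mathbb I-A+Ke^{-s\tau}\big)=P(s)+\sum_{j=1}^nP_j(s)e^{-j\tau s},$$
where $P(s)=\det(s\mathbb I-A)$ and $\deg P_j\le n-j$.

Consider any function $\Phi=P+\sum_{j=1}^mP_je^{-j\tau s}$ with real polynomial coefficients, $\deg P_j<\deg P$, and no zeros in $\operatorname{Re}s>0$. For $\xi>0$, the function
$$e^{-m\tau s}\,\frac{\Phi(\xi-s)}{\Phi(\xi+s)}$$
is holomorphic and bounded in $\operatorname{Re}s\ge0$, and has modulus one on the imaginary axis. By the Phragmén–Lindelöf principle its modulus is at most one. Differentiating in $\operatorname{Re}s$ on the axis gives $\operatorname{Re}(\Phi'/\Phi)\ge-m\tau/2$ on the line $\operatorname{Re}s=\xi$.

It follows that $\Phi+\Phi'/(m\tau)$ also has no zeros in $\operatorname{Re}s>0$. It has the same form as $\Phi$, with the degree of $P_m$ lowered. Repeating this step removes all the exponential terms. So if the characteristic function has no zeros in the open right half-plane, neither has the polynomial
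$$\prod_{j=1}^n\Big(1+\frac1{j\tau}\frac d{ds}\Big)^{n-j+1}P(s).$$
This polynomial does not depend on $K$ and tends to $P$ as $\tau\to\infty$. Since $P$ has a zero with positive real part, the condition fails for all large $\tau$.

For (16) at the origin with a single delay, the characteristic function is $(s+c)[P(s)+k(s+1)e^{-s\tau}]$, now with $P=s^2+(a+1)s-a(b-1)$. Two steps show that the monic polynomial $(1+\tau^{-1}d/ds)^2P$ must have no positive root. Its value at zero is then non-negative, which means
$$a(b-1)\tau^2\le2(a+1)\tau+2.$$
For $a=10$ and $b=28$ this is $\tau\le(11+\sqrt{661})/270$. ∎
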